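\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,array}
\usepackage[margin=1.25in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmI}{Theorem I}
\newtheorem*{thmII}{Theorem II}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\kk}{\mathbf k}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\tr}{tr}
\newcommand{\id}{\mathrm{id}}
\newcommand{\UCob}{\mathrm{UCob}_2}
\newcommand{\SUCob}{\mathrm{SUCob}_{\alpha,\beta,\gamma}}
\newcommand{\PsUCob}{\mathrm{UCob}_{\alpha,\beta,\gamma}}
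\newcommand{\SOCob}{\mathrm{SOCob}_{\alpha}}
\newcommand{\PsOCob}{\mathrm{OCob}_{\alpha}}

\title{Orientation covers and the category $\Rep(S_t\wr\Z_2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Czenky's equivalences between unoriented cobordism categories and products of Deligne categories. Taking the components of the orientation double cover turns a cobordism into a cospan of $\Z_2$-sets. This gives a closed formula for the comparison functor, and the formula shows that a spanning set is sent to a basis. The equivalences therefore hold before negligible morphisms are factored out. We also compute the Gram determinants whose non-vanishing Czenky conjectured.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

One of the simplest 2-dimensional topological quantum field theories (TQFTs) records which boundary circles of a cobordism lie on the same component. Comes \cite[Section 2.2]{C} noticed that this rule takes values in Deligne's category $\Rep(S_t)$ \cite{D}. In fact, one obtains $\Rep(S_t)$ from linear combinations of oriented cobordisms by erasing handles, giving the sphere the value $t$, and adjoining direct sums and summands. Khovanov and Sazdanovic \cite{KS} generalized the construction by letting the value of a closed surface depend on its genus, see also \cite{KOK}.

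Czenky \cite{Cz} carried this over to unoriented surfaces. There, a closed connected surface with $g$ handles and zero, one or two crosscaps is given the value $\alpha_g$, $\beta_g$ or $\gamma_g$, respectively. The two main theorems of \cite{Cz} concern the sequences
\begin{equation}\label{sequences}
\alpha_g=\lambda^g\alpha_0,\qquad \beta_g=\lambda^g\beta_0,\qquad \gamma_g=\lambda^g\gamma_0.
\end{equation}
They describe the resulting categories, listed in Table \ref{table}, in terms of Knop's interpolation $\Rep(S_t\wr\Z_2)$ of the representations of the hyperoctahedral groups \cite{Kn2}. Our purpose is to give a short and direct proof of both theorems.

Throughout, $\kk$ is a field of characteristic different from $2$. We fix $\mu\in\kk^\times$, put $\lambda=\mu^2$, and let $\alpha,\beta,\gamma$ be as in \eqref{sequences} with $\alpha_0,\beta_0,\gamma_0\in\kk$ arbitrary. An underline denotes the quotient by negligible morphisms.

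\begin{thmI}
Suppose that $\beta_0=\gamma_0=0$, and put $t=\lambda\alpha_0/2$. Then, as symmetric tensor categories,
\[
\PsOCob\simeq\Rep(S_t\wr\Z_2)\qquad\text{and}\qquad
\underline{\PsOCob}\simeq\underline{\Rep(S_t\wr\Z_2)}.
\]
\end{thmI}

\begin{thmII}
Put $t=\frac12(\lambda\alpha_0-\gamma_0)$ and $t_\pm=\frac12(\gamma_0\pm\mu\beta_0)$. Then, as symmetric tensor categories,
\begin{align*}
\PsUCob&\simeq\Rep(S_t\wr\Z_2)\boxtimes\Rep(S_{t_+})\boxtimes\Rep(S_{t_-}),\\
\underline{\PsUCob}&\simeq\underline{\Rep(S_t\wr\Z_2)}\boxtimes\underline{\Rep(S_{t_+})}\boxtimes\underline{\Rep(S_{t_-})}.
\end{align*}
\end{thmII}

The underlined equivalences are Theorems I and II of \cite{Cz}. In that paper $\kk$ is algebraically closed of characteristic zero, $\alpha_0\neq0$, and in Theorem II also $\beta_0,\gamma_0\ne0$. The first equivalence of Theorem I is proved there for $t\notin\Z_{\geq0}$. The first equivalence of Theorem II is obtained there for $t,t_\pm\notin\Z_{\ge0}$, assuming a conjecture on Gram determinants.

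The proof in \cite{Cz} rests on the presentation of the unoriented cobordism category by generators and relations \cite{TT}. A functor is constructed by checking the axioms of an extended Frobenius algebra in Mori's graphical calculus \cite{M}, and it is shown to be full by a computation with connected diagrams. A criterion from \cite{BEEO} then gives an equivalence of the semisimplifications.

We define the functor on all cobordisms at once. Morphisms in Knop's category are cospans of finite $\Z_2$-sets. They are composed by pushout, and a cospan with a fixed point is zero. The set $o(M)$ of components of the orientation cover of a cobordism $M$ is such a cospan. Gluing becomes pushout, and a fixed point is the same thing as a non-orientable component. The functor in Theorem I is thus
\[
M\longmapsto\mu^{-\chi(M)}\,[o(M)],
\]
and it matches a spanning set with a basis. For Theorem II we add two copies of Comes' functor, and the matching becomes a block triangular matrix with a single non-trivial $2\times2$ diagonal block. We need no presentation of either category, and no information on Gram determinants or semisimplicity. The outside results we use are the classification of closed surfaces and the disc theorem.

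Several ingredients come from earlier work. The parameters $t,t_\pm$, the plan of adding three theories, and the use of surfaces with one and two crosscaps to separate the last two of them are Czenky's \cite[Section 7]{Cz}. Rescaling by the Euler characteristic appears in \cite[Section 2.1]{KOK}, and direct sums of TQFTs go back to \cite{DJ,S}. The orientation cover is a familiar tool in field theory, see for instance \cite{HR}. What we add is its use to pass directly to Knop's cospans, and the resulting comparison of bases. Among related papers, \cite{NS,HT} study $\Rep(S_t\wr\Z_2)$ by generators and relations, \cite{GW} gives a presentation of the category generated by orientable cobordisms, and \cite{CT} treats a variant of Theorem II without the orientation reversing cylinder.

Section \ref{sec:prelim} contains the algebraic definitions and Section \ref{sec:cob} the topology. Theorems I and II are proved in Sections \ref{sec:I} and \ref{sec:proofII}. Section \ref{sec:gram}, which is not needed for those proofs, settles the conjecture on Gram determinants.

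\begin{table}[ht]
\centering
\begin{tabular}{|m{2.5cm}|m{10cm}|}
\hline
Notation & Category\\ \hline
$\UCob$ & Closed $1$-manifolds and unoriented cobordisms.\\ \hline
$\SUCob$ & Its linearization, with closed surfaces evaluated by \eqref{sequences} and a handle equal to $\lambda$.\\ \hline
$\PsUCob$ & $\SUCob$ with direct sums and summands adjoined.\\ \hline
$\SOCob$ & $\mathrm{SUCob}_{\alpha,0,0}$ with the M\"obius band set to zero.\\ \hline
$\PsOCob$ & $\SOCob$ with direct sums and summands adjoined.\\ \hline
\end{tabular}
\medskip
\caption{The categories of \cite{Cz}.}\label{table}
\end{table}

\section{Preliminaries}\label{sec:prelim}

\subsection{Tensor categories}\label{sec:tensor}

By a \emph{tensor category} we mean a $\kk$-linear monoidal category with bilinear tensor product. Its \emph{pseudo-abelian envelope} is formed by adjoining finite direct sums and then images of idempotents. Let $F:\mathcal A\to\mathcal D$ be a fully faithful symmetric tensor functor with $\mathcal D$ pseudo-abelian. If every object of $\mathcal D$ is a summand of a finite direct sum of objects $F(X)$, then $F$ extends to an equivalence from the envelope of $\mathcal A$ to $\mathcal D$.

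The \emph{exterior product} $\mathcal C_1\boxtimes\dots\boxtimes\mathcal C_r$ is the pseudo-abelian envelope of the category with objects $X_1\boxtimes\dots\boxtimes X_r$ and morphism spaces $\bigotimes_i\Hom_{\mathcal C_i}(X_i,Y_i)$. All operations are performed factor by factor.

In a rigid symmetric tensor category $\mathcal C$ with $\End(\mathbf 1)=\kk$, a morphism $f:X\to Y$ is \emph{negligible} if $\tr(gf)=0$ for all $g:Y\to X$. Such morphisms form a tensor ideal, with quotient $\underline{\mathcal C}$. The following standard fact serves only to deduce the second equivalence of Theorem II from the first.

\begin{lemma}\label{negligible}
If $\mathcal C_1,\dots,\mathcal C_r$ are such categories and have finite dimensional morphism spaces, then
$\underline{\mathcal C_1\boxtimes\dots\boxtimes\mathcal C_r}\simeq\underline{\mathcal C_1}\boxtimes\dots\boxtimes\underline{\mathcal C_r}$.
\end{lemma}

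\begin{proof}
The projection $\mathcal C_1\boxtimes\dots\boxtimes\mathcal C_r\to\underline{\mathcal C_1}\boxtimes\dots\boxtimes\underline{\mathcal C_r}$ is full and preserves traces. It is essentially surjective, because idempotents lift along surjections of finite dimensional algebras. The trace pairings of its target are perfect, since this property passes to tensor products of pairings, and then to direct sums and summands of objects. Hence the kernel of the projection consists exactly of the negligible morphisms.
\end{proof}

\subsection{The category $\Rep(S_t\wr G)$}

Let $G$ be a finite group and $t\in\kk$. We recall Knop's definition \cite{Kn2}, which is his general construction applied to the opposite of the category of finite free $G$-sets, see also \cite{NS}. A \emph{free quotient} of a $G$-set is a quotient by an invariant equivalence relation such that $G$ acts freely on the set of classes.

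\begin{definition}
The category $\Rep(S_t\wr G)$ is the pseudo-abelian envelope of the following symmetric tensor category $\Rep_0(S_t\wr G)$.

$\diamondsuit$ Objects are finite free $G$-sets.

$\diamondsuit$ The space $\Hom(I,J)$ has as a basis the free quotients of $I\sqcup J$. An arbitrary cospan $I\to K\leftarrow J$ of finite $G$-sets determines the morphism
\[
[K]=\begin{cases}(|G|t)^{c}\,K'&\text{if $K$ is free},\\ 0&\text{otherwise},\end{cases}
\]
where $K'$ is the image of $I\sqcup J$ in $K$, and $c$ is the number of orbits in $K\setminus K'$.

$\diamondsuit$ Basis elements are composed by pushout and tensored by disjoint union:
\begin{equation}\label{cospans}
[L]\circ[K]=[K\sqcup_JL],\qquad [K]\otimes[L]=[K\sqcup L].
\end{equation}
The identities and the symmetric monoidal constraints come from the usual bijections of sets.
\end{definition}

The formulas \eqref{cospans} remain true for arbitrary cospans. Indeed, if $K$ or $L$ is not free, then neither is the pushout or the disjoint union, and both sides vanish. If both are free, the orbits outside $K'$ and $L'$ are not glued to anything, and they contribute the same power of $|G|t$ to both sides.

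\begin{remark}
For trivial $G$ this is Deligne's $\Rep(S_t)$, with its basis of set partitions. Knop's parameter is our $|G|t$. We normalize as in \cite[Section 2.4]{Cz}, where Knop's category is used through Mori's description \cite[Remark 4.14]{M}. The free orbit $G$ is the object written $\langle\kk[G]\rangle_t$ in that description, and it has dimension $|G|t$.
\end{remark}

\section{Unoriented cobordisms}\label{sec:cob}

The objects of $\UCob$ are closed smooth $1$-manifolds. A morphism $X\to Y$ is a compact smooth surface $M$ with an identification $\partial M\cong X\sqcup Y$, taken up to diffeomorphisms respecting this identification. Composition is gluing and the tensor product is disjoint union. No orientations are chosen.

\subsection{The orientation cover}

For a compact manifold $M$, let $\widetilde M$ be its orientation double cover and put
\[
o(M)=\pi_0(\widetilde M).
\]
This is a finite $\Z_2$-set. Each orientable component of $M$ contributes a free orbit, namely its two orientations. Each non-orientable component contributes a fixed point. In particular, $o(X)$ is free for every $1$-manifold $X$.

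Let $M:X\to Y$ be a cobordism. Take the normal direction that points into $M$ along $X$ and out of $M$ along $Y$. It identifies $\widetilde X\sqcup\widetilde Y$ with the boundary of $\widetilde M$, so we get a cospan $o(X)\to o(M)\leftarrow o(Y)$. We also have the cospan of sets $\pi_0(X)\to\pi_0(M)\leftarrow\pi_0(Y)$.

\begin{lemma}\label{functors}
For any $t,t_+,t_-\in\kk$, the following are symmetric monoidal functors:
\begin{align*}
F_0&:\UCob\to\Rep_0(S_t\wr\Z_2), & X&\mapsto o(X), & M&\mapsto\mu^{-\chi(M)}[o(M)],\\
F_\pm&:\UCob\to\Rep_0(S_{t_\pm}), & X&\mapsto\pi_0(X), & M&\mapsto(\pm\mu)^{-\chi(M)}[\pi_0(M)].
\end{align*}
\end{lemma}

\begin{proof}
Let $M:X\to Y$ and $N:Y\to Z$. Their normal directions agree along $Y$, so the orientation cover of $N\circ M$ is $\widetilde M$ glued to $\widetilde N$ along $\widetilde Y$. The components of a glued manifold are obtained from the components of the two pieces by identifying those which share a circle of the seam. Hence
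\[
o(N\circ M)=o(M)\sqcup_{o(Y)}o(N),\qquad \pi_0(N\circ M)=\pi_0(M)\sqcup_{\pi_0(Y)}\pi_0(N).
\]
Also $\chi(N\circ M)=\chi(M)+\chi(N)$, as $\chi(Y)=0$. By \eqref{cospans}, composition is preserved. Tensor products are preserved because $o$, $\pi_0$ and $\chi$ are additive under disjoint union. Finally, the identities and constraints of $\UCob$ are cylinders of diffeomorphisms. Such a cylinder has $\chi=0$ and is sent to the induced bijection.
\end{proof}

\subsection{Connected cobordisms with boundary}

Let $B$ be a union of $n\geq1$ circles. We write $\Omega(B)$ for the set of free quotients of $o(B)$ that have a single orbit. Such a quotient has two classes, and each class contains one orientation of every circle. Thus $\Omega(B)$ is the set of orientations of $B$ up to simultaneous reversal, and it has $2^{n-1}$ elements. A connected orientable cobordism $M$ with boundary $B$ determines an element $o(M)\in\Omega(B)$.

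\begin{example}
If $B$ consists of two circles, then $\Omega(B)$ has two elements, each coming from an annulus. The pushout over $o(B)$ of one of them with itself is a free orbit, and the annuli glue to a torus. The pushout of the two different elements is a point, and the annuli glue to a Klein bottle. The values of $F_0$ are $2t$ and $0$.
\end{example}

We use two classical facts. First, a closed connected surface is a sphere with $g\geq0$ handles or a sphere with $c\geq1$ crosscaps, and these surfaces are pairwise distinct \cite[Chapter 9]{H}. Second, let $S$ be a connected surface without boundary. The \emph{disc theorem} \cite[Chapter 8, Theorem 3.1]{H} says that two embeddings of a closed disc in $S$ differ by a compactly supported diffeomorphism of $S$, provided that $S$ is non-orientable, or that $S$ is oriented and they induce the same orientation on the disc. The following consequence is well known.

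\begin{lemma}\label{classification}
Suppose that $B=X\sqcup Y$ is non-empty. The connected orientable cobordisms $M:X\to Y$ are classified by their genus $g\geq0$ together with $o(M)\in\Omega(B)$. The connected non-orientable ones are classified by their number of crosscaps $c\geq1$. All values of these invariants occur.
\end{lemma}

\begin{proof}
Fix a disjoint union of discs $D$ with $\partial D=B$. By capping off, a connected cobordism amounts to a closed connected surface $S$ with an embedding $D\to S$, up to diffeomorphism. Apply the disc theorem to one disc at a time, working in the complement of the discs already matched. This complement is connected, and it is non-orientable if $S$ is.

For non-orientable $S$ we find that all embeddings of $D$ are equivalent. For oriented $S$, two embeddings are equivalent if they induce the same orientation on $D$. They are also equivalent if they induce opposite orientations, since $S$ has an orientation reversing diffeomorphism. Every orientation of $D$ occurs, because each disc can be reflected. Lastly, the induced orientation of $D$ up to reversal carries the same information as $o(M)\in\Omega(B)$.
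\end{proof}

\begin{definition}
For $B$ as above and $\omega\in\Omega(B)$, let $\xi_\omega$ be the connected orientable cobordism of genus zero with $o(\xi_\omega)=\omega$. Let $\theta_1$ and $\theta_2$ be the connected non-orientable cobordisms with $c=1$ and $c=2$. A cobordism is \emph{reduced} if each of its components has non-empty boundary and is of the form $\xi_\omega$, $\theta_1$ or $\theta_2$.
\end{definition}

\subsection{The skein categories}

Let $x:S^1\to S^1$ be the connected sum of the identity cylinder with a torus, and let $\theta:\emptyset\to S^1$ be the M\"obius band. For the sequences \eqref{sequences}, the definitions of \cite[Sections 4.3 and 6]{Cz} read as follows. We use the same relations when some of $\alpha_0,\beta_0,\gamma_0$ vanish.

\begin{definition}
The category $\SUCob$ is the $\kk$-linearization of $\UCob$ modulo the tensor ideal generated by the following relations.

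$\diamondsuit$ A sphere with $g$ handles and zero, one or two crosscaps equals $\alpha_g$, $\beta_g$ or $\gamma_g$, respectively.

$\diamondsuit$ $x=\lambda\,\id$.

\noindent When $\beta_0=\gamma_0=0$, the further quotient by $\theta=0$ is $\SOCob$. The pseudo-abelian envelopes of these two categories are $\PsUCob$ and $\PsOCob$.
\end{definition}

\begin{lemma}\label{spanning}
The morphism spaces of $\SUCob$ are spanned by the reduced cobordisms. Those of $\SOCob$ are spanned by the orientable reduced cobordisms.
\end{lemma}

\begin{proof}
Adding a handle to a connected surface raises $g$ by one and preserves $o(M)$ in the orientable case, and raises $c$ by two in the non-orientable case. So the first relation turns every closed component into a scalar. By Lemma \ref{classification}, every other component arises from a reduced one by attaching copies of $x$ at a boundary circle, and each copy may be replaced by $\lambda$. Finally, a non-orientable cobordism contains a M\"obius band, so it vanishes in $\SOCob$.
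\end{proof}

The cobordism $x$ has the same two cospans as the identity, and $\chi(x)=-2$. Therefore
\begin{equation}\label{handle}
F_0(x)=\lambda\,\id\qquad\text{and}\qquad F_\pm(x)=\lambda\,\id.
\end{equation}

\section{Equivalence with $\Rep(S_t\wr\Z_2)$}\label{sec:I}

In this section $\beta_0=\gamma_0=0$ and $t=\lambda\alpha_0/2$. By a \emph{partition} of a closed $1$-manifold we mean a partition of its set of circles, and we regard each block as a $1$-manifold.

\begin{proof}[Proof of Theorem I]
The functor $F_0$ sends the closed orientable surface of genus $g$ to $\mu^{2g-2}\cdot2t=\alpha_g$. It kills every non-orientable cobordism $M$, since $o(M)$ has a fixed point. In view of \eqref{handle}, it induces a symmetric tensor functor $\SOCob\to\Rep_0(S_t\wr\Z_2)$.

Decompose a free quotient of $o(X\sqcup Y)$ into orbits. This shows that it is the same as a partition of $X\sqcup Y$ together with an element of $\Omega(B)$ for each block $B$. The same data index the orientable reduced cobordisms $M:X\to Y$, and the bijection is $M\mapsto o(M)$. So, up to non-zero scalars, $F_0$ maps the spanning set of Lemma \ref{spanning} bijectively onto a basis. Hence it is fully faithful.

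Every finite free $\Z_2$-set is isomorphic to some $o(X)$, so $\SOCob\simeq\Rep_0(S_t\wr\Z_2)$. Now pass to pseudo-abelian envelopes, and then to the quotients by negligible morphisms.
\end{proof}

We also recover the corollary to Theorem I in \cite{Cz}.

\begin{corollary}
If $X$ consists of $m\geq1$ circles, then $\dim\Hom_{\PsOCob}(\emptyset,X)=\sum_{l=1}^m2^{m-l}S(m,l)$, where $S(m,l)$ is the number of partitions of an $m$-element set into $l$ blocks. If $\kk$ is algebraically closed of characteristic zero and $\lambda\alpha_0\notin2\Z_{\geq0}$, then $\PsOCob$ is semisimple.
\end{corollary}

\begin{proof}
A partition with $l$ blocks carries $\prod_B|\Omega(B)|=2^{m-l}$ basis elements. Over a field as in the second claim, $\Rep(S_t\wr\Z_2)$ is semisimple for $t\notin\Z_{\geq0}$, see \cite{Kn2} or \cite[Section 5]{M}.
\end{proof}

\section{Equivalence with $\Rep(S_t\wr\Z_2)\boxtimes\Rep(S_{t_+})\boxtimes\Rep(S_{t_-})$}\label{sec:II}

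From now on $t$ and $t_\pm$ are as in Theorem II. Equivalently,
\begin{equation}\label{parameters}
2t+t_++t_-=\lambda\alpha_0,\qquad t_+-t_-=\mu\beta_0,\qquad t_++t_-=\gamma_0.
\end{equation}
We put $\mathcal D=\Rep(S_t\wr\Z_2)\boxtimes\Rep(S_{t_+})\boxtimes\Rep(S_{t_-})$.

\subsection{Proof of Theorem II}\label{sec:proofII}

A \emph{colouring} of a compact manifold $M$ assigns one of the symbols $0,+,-$ to each component. We write it as $M=M_0\sqcup M_+\sqcup M_-$. For an object $X$ and a cobordism $M:X\to Y$, define
\begin{equation}\label{sum}
\begin{aligned}
F(X)&=\bigoplus_{\text{colourings of }X}F_0(X_0)\boxtimes F_+(X_+)\boxtimes F_-(X_-),\\
F(M)&=\sum_{\text{colourings of }M}F_0(M_0)\boxtimes F_+(M_+)\boxtimes F_-(M_-).
\end{aligned}
\end{equation}
A colouring of $M$ induces colourings of $X$ and $Y$, and its term in $F(M)$ is a map between the corresponding summands of $F(X)$ and $F(Y)$.

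\begin{lemma}\label{descends}
The formulas \eqref{sum} define a symmetric tensor functor $F:\SUCob\to\mathcal D$.
\end{lemma}

\begin{proof}
A colouring of $N\circ M$ is a pair of colourings of $M$ and $N$ that agree on the seam. By Lemma \ref{functors}, $F(N\circ M)$ is therefore the matrix product $F(N)\circ F(M)$. A colouring of a disjoint union is an arbitrary pair of colourings, which gives natural isomorphisms $F(X)\otimes F(X')\cong F(X\sqcup X')$. The colourings of a cylinder are those of either end. So compatibility with the identities and constraints follows, summand by summand, from Lemma \ref{functors}. Thus $F$ is a symmetric monoidal functor on $\UCob$.

It remains to check the relations. We have $F(x)=\lambda\,\id$ by \eqref{handle}. A closed connected surface $S$ has three colourings, so $F(S)=F_0(S)+F_+(S)+F_-(S)$. If $S$ has $g$ handles and zero, one or two crosscaps, then $\chi(S)$ is $2-2g$, $1-2g$ or $-2g$. By \eqref{parameters}, the respective values of $F(S)$ are
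\[
\mu^{2g-2}(2t+t_++t_-)=\alpha_g,\qquad \mu^{2g-1}(t_+-t_-)=\beta_g,\qquad \mu^{2g}(t_++t_-)=\gamma_g.\qedhere
\]
\end{proof}

\begin{lemma}\label{basis}
The functor $F$ maps the reduced cobordisms $X\to Y$ bijectively onto a basis of $\Hom_{\mathcal D}(F(X),F(Y))$.
\end{lemma}

\begin{proof}
Let $V$ be the vector space freely spanned by the reduced cobordisms $X\to Y$. Sorting them by the partition $P$ of $X\sqcup Y$ which their components define, we get
\[
V=\bigoplus_P\bigotimes_{B\in P}V_B,\qquad\text{where $V_B$ has basis }\{\xi_\omega\}_{\omega\in\Omega(B)}\cup\{\theta_1,\theta_2\}.
\]

By the definition of $\mathcal D$, the space $W=\Hom_{\mathcal D}(F(X),F(Y))$ has a basis indexed by the following data: a colouring of $X\sqcup Y$, a free quotient of $o(X_0\sqcup Y_0)$, and partitions of $X_+\sqcup Y_+$ and of $X_-\sqcup Y_-$. Splitting the free quotient into orbits, we see that these data amount to one partition $P$ of $X\sqcup Y$, with a label in $\Omega(B)\cup\{+,-\}$ on each block $B$. Hence
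\[
W=\bigoplus_P\bigotimes_{B\in P}W_B,\qquad\text{where $W_B$ has basis }\{e_\omega\}_{\omega\in\Omega(B)}\cup\{e_+,e_-\}.
\]

In \eqref{sum} the components of $M$ are coloured independently, and $\chi$ is additive. So the map $T:V\to W$ given by $F$ has the form $\bigoplus_P\bigotimes_{B\in P}T_B$, where $T_B:V_B\to W_B$ sums over the three colours of a single component. If $B$ has $n$ circles, then $\chi(\xi_\omega)=2-n$ and $\chi(\theta_c)=2-n-c$. Thus
\begin{equation}\label{matrix}
\begin{aligned}
T_B(\xi_\omega)&=\mu^{n-2}\bigl(e_\omega+e_++(-1)^ne_-\bigr),\\
T_B(\theta_1)&=\mu^{n-1}\bigl(e_+-(-1)^ne_-\bigr),\\
T_B(\theta_2)&=\mu^{n}\bigl(e_++(-1)^ne_-\bigr).
\end{aligned}
\end{equation}
As $2\neq0$ in $\kk$, the last two vectors form a basis of $\kk e_+\oplus\kk e_-$. Modulo this plane, $T_B(\xi_\omega)$ is a non-zero multiple of $e_\omega$. So each $T_B$ is invertible, and hence so is $T$.
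\end{proof}

\begin{proof}[Proof of Theorem II]
By Lemmas \ref{spanning} and \ref{basis}, the functor $F:\SUCob\to\mathcal D$ takes a spanning set of each morphism space bijectively to a basis. It is therefore fully faithful. Let $I$ be a finite free $\Z_2$-set and let $J_+,J_-$ be finite sets. Then $I\boxtimes J_+\boxtimes J_-$ is a summand of $F(X)$ when $X$ has $|I|/2+|J_+|+|J_-|$ circles. Every object of $\mathcal D$ is a summand of a finite direct sum of objects of this kind, so $F$ extends to an equivalence $\PsUCob\simeq\mathcal D$, see Section \ref{sec:tensor}. The second equivalence now follows from Lemma \ref{negligible}.
\end{proof}

\subsection{Matrices of inner products}\label{sec:gram}

Let $X$ consist of $m$ circles, and let $\mathcal T_m$ be the set of reduced cobordisms $\emptyset\to X$. For $M,N\in\mathcal T_m$, let $(M,N)\in\kk$ be the value of the closed surface $M\cup_XN$. We write $n_0(M)$, $n_1(M)$ and $n_2(M)$ for the numbers of components of $M$ of the form $\xi_\omega$, $\theta_1$ and $\theta_2$. Put
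\[
a=\lambda\alpha_0-\gamma_0=2t,\qquad b_\pm=\gamma_0\pm\mu\beta_0=2t_\pm,\qquad p_n(z)=\prod_{j=0}^{n-1}(z-2j).
\]

\begin{proposition}\label{gram}
The determinant of the matrix $\bigl((M,N)\bigr)_{M,N\in\mathcal T_m}$ is
\[
\prod_{M\in\mathcal T_m}\lambda^{-\chi(M)}\,p_{n_0(M)}(a)\,p_{n_1(M)}(b_+)\,p_{n_2(M)}(b_-).
\]
\end{proposition}

\begin{proof}
We first treat a single factor of $\mathcal D$, by the method of Lindstr\"om and Wilf \cite{L,W} as used by Knop \cite{Kn1}. Let $K,L$ be free quotients of a finite free $G$-set $I$. In $\Rep(S_s\wr G)$, the composite of $K:\emptyset\to I$ and $L:I\to\emptyset$ is the scalar
\[
[K\sqcup_IL]=\sum_Q d(Q),\qquad d(Q)=\prod_{0\leq j<|Q/G|}|G|(s-j),
\]
where $Q$ runs over the free quotients of $I$ that factor through both $K$ and $L$. Indeed, for a positive integer $s$ both sides count the $G$-maps $I\to G\times\{1,\dots,s\}$ that factor through $K$ and $L$. So the identity holds in $\Z[s]$. It writes the matrix $([K\sqcup_IL])_{K,L}$ as $U\operatorname{diag}(d(Q))\,U^\top$, where $U$ is the unitriangular incidence matrix of the poset of free quotients. The determinant of this matrix is therefore $\prod_Qd(Q)$.

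Regarding $N\in\mathcal T_m$ as a cobordism $X\to\emptyset$ reverses the normal direction on all circles at once, which does not change the quotient $o(N)$ of $o(X)$. Hence the matrix in the statement is $T^\top ET$. Here $T$ is as in Lemma \ref{basis}, and $E$ is the matrix of the composition pairing in $\mathcal D$, in the bases of labelled partitions. Index these bases by $\mathcal T_m$, matching $e_\omega,e_+,e_-$ with $\xi_\omega,\theta_1,\theta_2$.

The determinant of a tensor product of square matrices depends only on the sizes and determinants of the factors. So we may replace each factor by a diagonal matrix with the same determinant. Now $E$ is a direct sum, over the colourings of $X$, of tensor products of three matrices of the kind just considered. This gives
\[
\det E=\prod_{M\in\mathcal T_m}2^{-n_1(M)-n_2(M)}\,p_{n_0(M)}(a)\,p_{n_1(M)}(b_+)\,p_{n_2(M)}(b_-).
\]
Put $w(M)=2^{n_1(M)+n_2(M)}\lambda^{-\chi(M)}$. By \eqref{matrix}, $\det(T_B^\top T_B)$ is the product of $w$ over the basis of $V_B$. Since $w$ is multiplicative under disjoint union, $(\det T)^2=\prod_{M\in\mathcal T_m}w(M)$. Multiplying the two expressions finishes the proof.
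\end{proof}

\begin{corollary}
The determinants in Proposition \ref{gram} are non-zero for all $m$ if and only if none of $a,b_+,b_-$ lies in the image of $2\Z_{\geq0}$ in $\kk$.\qed
\end{corollary}

This is the conjecture of \cite[Section 7]{Cz}, in the form used in the last proposition of that paper. Proposition \ref{gram} also confirms the factorization predicted in the remark that follows the conjecture.

\begin{example}
For $m=1$ the determinant is $ab_+b_-$. For $m=2$ there are $13$ reduced cobordisms, and it is
\[
\lambda^3\,a^7(a-2)\,b_+^6(b_+-2)\,b_-^6(b_--2).
\]
Both agree with the direct computations in \cite[Section 7]{Cz}.
\end{example}

\end{document}
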